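\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PSL{\operatorname{PSL}}
\def\Aut{\operatorname{Aut}}
\def\tr{\operatorname{tr}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the level bound]{A short proof of the level bound for modular curves of prime power level with infinitely many quadratic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
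Cerchia and Rakvi proved that a modular curve $X_H$ of prime power level with infinitely many quadratic points has level at most $131$. Their proof uses machine classifications of congruence subgroups, computations in \texttt{MAGMA}, and the LMFDB. We prove the same bound by hand. Counting points over $\F_4$ and $\F_9$ shows that $H$ has index at most $216$, and elementary group theory shows that a level above $64$ cannot exceed the index. Only a few curves $X_0(N)$ remain, and the same point counts exclude them. We do not reprove Cerchia and Rakvi's subsequent enumeration of the $1085$ groups that occur.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, curves are smooth, projective and geometrically integral. A \emph{quadratic point} on a curve $X$ over a number field $K$ is a point of degree at most two over $K$. If there are infinitely many such points, then
\begin{equation}\label{star}
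X_{\overline K}\text{ has a map of degree two to a curve of genus at most one.}\tag{$*$}
\end{equation}
In genus at least two this is a theorem of Harris and Silverman \cite[Corollary 3]{HS}. In genus zero or one, \eqref{star} always holds.

An open subgroup $H\subseteq\GL_2(\Zhat)$ with $-I\in H$ and $\det(H)=\Zhat^\times$ determines a modular curve $X_H$ over $\Q$. Its \emph{level} is the least $N$ for which $H$ is the full preimage of a subgroup of $\GL_2(\Z/N\Z)$. Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Suppose that $H$ is such a group and that its level $N$ is a prime power. If $X_H$ has infinitely many quadratic points, or more generally if it satisfies \eqref{star}, then
\[
N\le 131\qquad\text{and}\qquad[\GL_2(\Zhat):H]\le 216.
\]
\end{theorem}

The bound on $N$ is Theorem 1 of Cerchia and Rakvi \cite{CR}. It is attained by $X_0(131)$ \cite[Theorem 4.3]{Bars}.

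Cerchia and Rakvi go on to examine the finitely many remaining curves by computer, and find that exactly $1085$ conjugacy classes of groups occur \cite[Theorem 2]{CR}. \emph{That enumeration is not reproved here.} We prove their level bound in full, and with it the reduction of the classification to a finite list. Deciding which curves on the list have infinitely many quadratic points still rests on their computations.

\subsection{Motivation and Previous Work}
Ogg \cite{Ogg} found the hyperelliptic curves $X_0(N)$, and Bars \cite{Bars} found the bielliptic ones. For general $H$ of prime power level, Sutherland and Zywina \cite{SZ} determined when $X_H(\Q)$ is infinite. The paper \cite{CR} treats the quadratic analogue, as a step towards classifying the $p$-adic Galois images of elliptic curves over quadratic fields.

The proof of the level bound in \cite{CR} has three computational stages. It starts from the Cummins--Pauli tables \cite{CP} and Zywina's lists of hyperelliptic and bielliptic congruence subgroups \cite{Zywina}, which supply nearly three hundred groups. For each one it computes a bound on the level of $H$. These bounds reach $512$, and some are lowered by further searches. Finally, it reads off the value $131$ from the LMFDB, using the completeness of that database for prime power levels up to $335$. The proof below needs none of these stages.

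\subsection{Strategy and Outline}
The idea is to bound the index $d$ of $H$ and compare it directly with the level, so that the congruence subgroup underlying $H$ never has to be identified. There are three steps.
\begin{enumerate}
\item Group theory gives $N\le\max(d,64)$ (Section \ref{sec:groups}).
\item A suitable form of $X_H$ has at least $d/12$ points over $\F_4$, or at least $d/6$ over $\F_9$. Condition \eqref{star} allows at most $18$ and $36$ respectively, so $d\le216$ (Sections \ref{sec:modular} and \ref{sec:covers}).
\item If $131<N\le d\le216$, then $X_H$ must be $X_0(N)$, which has too many points over $\F_4$ or $\F_9$ (Section \ref{sec:enumerate}).
\end{enumerate}
The genus of $X_H$ is less than $1+d/12$, so Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
Only finitely many $H$ of prime power level, with $-I\in H$ and $\det(H)=\Zhat^\times$, give a curve with infinitely many quadratic points over some number field. All of these curves have genus at most $18$.
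\end{corollary}

\subsection{Comments on code}
No code or database is used. The only numerical case check is the nine-line table in Section \ref{sec:remaining}.

\section{Acknowledgments}

The method of counting supersingular points is Ogg's \cite{Ogg}, and Harris and Silverman \cite{HS} applied it to bielliptic curves. The twisted model in Lemma \ref{lem:lower} is taken from Poonen \cite[\S3]{Poonen}, who builds on \cite{BGGP}. The small genus case of Lemma \ref{lem:upper} is Ihara's argument \cite{Ihara}. Lemma \ref{lem:lift} is the standard lifting argument of Serre and Lang--Trotter \cite[Part I, \S6]{LT}. For congruence subgroups of the modular group, the inequality between level and index follows from work of Larcher \cite{Larcher}. Proposition \ref{prop:X0} is a special case of the classifications of Ogg and Bars, and is reproved here so that the argument does not depend on them. The contribution of this note is the comparison of the level in $\GL_2$ with the index (Propositions \ref{prop:odd}, \ref{prop:two} and \ref{prop:borel}), and the observation that these tools together give the sharp bound.

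\section{Background and preliminary results}

From now on $H$ contains $-I$, has surjective determinant, and has level $N=p^n>1$ and index $d$. We regard it as a subgroup of $G=\GL_2(\Z_p)$, and write $H(p^k)$ for its image modulo $p^k$.

\subsection{Subgroups of $\GL_2(\Z_p)$}\label{sec:groups}
We write $E_{ij}$ for the matrix units and $\sltwo\subset M_2(\F_p)$ for the matrices of trace zero. For $k\ge1$, let $G_k=I+p^kM_2(\Z_p)$. For a closed subgroup $S\subseteq G$, define the subspace
\[
V_k(S)=\{A\bmod p:\ I+p^kA\in S\}\subseteq M_2(\F_p)\cong G_k/G_{k+1}.
\]
Let $d_k$ be the index of $H(p^k)$ in $\GL_2(\Z/p^k\Z)$. Then $d_n=d$ and
\[
d_{k+1}=d_k\,[M_2(\F_p):V_k(H)].
\]

\begin{lemma}\label{lem:lift}
Let $k\ge1$, with $k\ge 2$ if $p=2$, and let $S\subseteq G$ be a closed subgroup.
\begin{enumerate}
\item[(a)] We have $V_k(S)\subseteq V_{k+1}(S)$.
\item[(b)] If $V_k(S)=M_2(\F_p)$, then $S\supseteq G_k$. If $S\subseteq\SL_2(\Z_p)$ and $V_k(S)=\sltwo$, then $S\supseteq G_k\cap\SL_2(\Z_p)$.
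\item[(c)] If $k\le n$, then $d\ge d_k\,p^{n-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $(I+p^kA)^p\equiv I+p^{k+1}A\pmod{p^{k+2}}$. Part (b) follows from (a) by successive approximation, since $S$ is closed. By (b), the subspace $V_i(H)$ is proper for $k\le i<n$. So $d_{i+1}\ge p\,d_i$ for these $i$, which gives (c).
\end{proof}

\begin{lemma}\label{lem:trace}
If $p$ is odd and $H(p)$ is $\GL_2(\F_p)$ or a Borel subgroup, then $V_1(H)\ne\sltwo$.
\end{lemma}

\begin{proof}
We have $\det(I+pA)\equiv1+p\tr A\pmod{p^2}$. So if $V_1(H)=\sltwo$, the surjection $\det\colon H\to(\Z/p^2\Z)^\times$ factors through $H(p)$. But the abelianization of $H(p)$ has order $p-1$ or $(p-1)^2$, which is prime to $p$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $p$ is odd, then $d\ge N$. If moreover $H(p)=\GL_2(\F_p)$, then $d\ge pN$.
\end{proposition}

\begin{proof}
If $d_1\ge p$, then $d\ge p^n$ by Lemma \ref{lem:lift}(c). Suppose that $d_1<p$. Every element of order $p$ in $\GL_2(\F_p)$ acts trivially on the $d_1$ cosets of $H(p)$, and so lies in $H(p)$. These elements generate $\SL_2(\F_p)$, and the determinant is surjective, so $H(p)=\GL_2(\F_p)$.

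It follows that $n\ge2$, and that $V_1(H)$ is a proper subspace stable under conjugation by $\GL_2(\F_p)$. The two summands of $M_2(\F_p)=\F_pI\oplus\sltwo$ are irreducible and not isomorphic. Hence $V_1(H)\subseteq\F_pI$ by Lemma \ref{lem:trace}. Thus $d_2\ge p^3$, and $d\ge p^{n+1}$ by Lemma \ref{lem:lift}(c).
\end{proof}

\begin{proposition}\label{prop:two}
If $p=2$, then $d\ge N$ or $N\le64$.
\end{proposition}

\begin{proof}
We may assume that $n\ge2$. If $d_2\ge4$, then $d\ge2^n$ by Lemma \ref{lem:lift}(c). We suppose that $d_2\le3$ and show that $H\supseteq G_6$.

The group $\GL_2(\Z/4\Z)$ has order $96$. A subgroup of index at most $2$ contains all squares. A subgroup of index $3$ is a Sylow $2$-subgroup, and so contains the normal $2$-subgroup $G_1/G_2$. In both cases $H(4)$ contains $(I+E_{ij})^2=I+2E_{ij}$ for $i\ne j$. Choose $u,v\in H$ with
\[
u\equiv I+2E_{12},\qquad v\equiv I+2E_{21}\pmod 4.
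\]
Let $S=H\cap\SL_2(\Z_2)$. It contains the commutators
\[
[x,y]=xyx^{-1}y^{-1}=I+(xy-yx)x^{-1}y^{-1}\qquad(x,y\in H).
\]
By this formula, $w=[u,v]\equiv I+4(E_{11}-E_{22})\equiv5I\pmod 8$. In particular $I\in V_2(S)\subseteq V_4(S)$. Write $w=5I+8Z$ with $Z=\smat abce$. The equation $1=\det w=25+40\tr Z+64\det Z$ shows that $a+e$ is odd. Using the formula again, we find modulo $32$ that
\begin{align*}
[w,u]&\equiv I+16(ZE_{12}-E_{12}Z)\equiv I+16(E_{12}+cI),\\
[w,v]&\equiv I+16(ZE_{21}-E_{21}Z)\equiv I+16(E_{21}+bI).
\end{align*}
So $V_4(S)$ contains $I$, $E_{12}$ and $E_{21}$, which span $\sltwo$. By Lemma \ref{lem:lift}(b), $H\supseteq G_4\cap\SL_2(\Z_2)$.

Finally, choose $h\in H$ with $\det h=5$. Then $h^6\in G_1$, so $h^{48}\in G_4$. Its determinant $5^{48}$ topologically generates $1+64\Z_2$. Therefore $H$ contains every element of $G_4$ with determinant in $1+64\Z_2$, and in particular it contains $G_6$.
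\end{proof}

\subsection{Modular Curves}\label{sec:modular}
Let $m\ge3$ be a power of $p$ divisible by $N$, and let $\Gamma=H(m)\cap\SL_2(\Z/m\Z)$. Since the determinant is surjective on $H$, the group $\Gamma$ has index $d$ in $\SL_2(\Z/m\Z)$. The curve $X_H$ has a smooth proper model over $\Z[1/p]$ \cite[IV.3 and VI.6.7]{DR}. Its geometric fibres are the quotients $X(m)/\Gamma$, where $X(m)$ is the connected modular curve of full level $m$. This includes characteristics $2$ and $3$: the group $\Gamma/\{\pm I\}$ acts faithfully on $X(m)$, so the natural map from $X(m)/\Gamma$ to the smooth fibre is birational, and hence an isomorphism.

Let $\ell\in\{2,3\}$ be different from $p$, and put $q=\ell^2$. By a \emph{form of $X_H$ over $\F_q$} we mean a curve over $\F_q$ that is geometrically isomorphic to the reduction of $X_H$ modulo $\ell$.

Let $E_0/\F_\ell$ be the elliptic curve $y^2+y=x^3$ if $\ell=2$, and $y^2=x^3-x$ if $\ell=3$. It has $j$-invariant $0$ and $\ell+1$ rational points, so its $q$-power Frobenius is multiplication by $-\ell$. Its geometric automorphism group modulo $\pm1$ has order $12$ if $\ell=2$ and order $6$ if $\ell=3$. In these characteristics, an elliptic curve with $j\neq0$ has only the automorphisms $\pm1$ \cite[Theorem III.10.1]{Silverman}.

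\begin{lemma}\label{lem:lower}
Some form of $X_H$ over $\F_q$ has at least $(\ell-1)d/12$ rational points.
\end{lemma}

\begin{proof}
Let $Y/\F_q$ be the compactified moduli curve of pairs $(E,\alpha)$, where $\alpha\colon E[m]\to E_0[m]$ is an isomorphism respecting the Weil pairings. A choice of basis of $E_0[m]$ identifies $Y$ geometrically with $X(m)$. Frobenius acts on $E_0[m]$ as a scalar. Hence the action of $\SL_2(\Z/m\Z)$ on $Y$ is defined over $\F_q$, and every point $(E_0,\alpha)$ is rational over $\F_q$.

Thus $Y/\Gamma$ is a form of $X_H$ on which all points above $j=0$ are rational. These points correspond to the orbits of $\Aut(E_0)/\{\pm1\}$, a group of order $12/(\ell-1)$, on the $d$ cosets of $\Gamma$.
\end{proof}

\subsection{Double covers}\label{sec:covers}
We use the Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Stichtenoth}. It says that if a function field of genus $g$ over a perfect field is the compositum of two subfields of genera $g_1,g_2$, over which it has degrees $n_1,n_2$, then
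\[
g\le n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\]
In particular, a curve of genus at least $6$ has at most one involution whose quotient has genus at most one.

\begin{lemma}\label{lem:upper}
Suppose that $X_H$ has genus $g$ and satisfies \eqref{star}. Let $C$ be any form of $X_H$ over $\F_q$, and let $M=\#C(\F_q)$. If $q=4$, then $M\le18$. If $q=9$, then $M\le36$, and $M\le32$ when $g\ge6$.
\end{lemma}

\begin{proof}
Suppose first that $g\le5$. By Weil's theorem there are real numbers $t_1,\dots,t_g$ with
\[
M=q+1-\sum t_i,\qquad \#C(\F_{q^2})=q^2+1+2gq-\sum t_i^2.
\]
Since $M\le\#C(\F_{q^2})$, the Cauchy--Schwarz inequality gives
\[
(M-q-1)^2\le5\sum t_i^2\le5(q^2+1+10q-M).
\]
For $q=4$ and $M\ge19$ this would give $196\le190$. For $q=9$ and $M\ge37$ it would give $729\le675$.

Now suppose that $g\ge6$. Over some number field, $X_H$ has an involution $\iota$ whose quotient has genus at most one. At a prime above $\ell$, the smooth model is the minimal regular model, so $\iota$ extends to it. This gives an automorphism $\bar\iota$ of $C_{\overline{\F}_q}$. The specialization isomorphism on $H^1_{\textup{\'et}}(-,\Q_5)$ carries the action of $\iota$ to that of $\bar\iota$. In either characteristic, the dimension of the invariants is twice the genus of the quotient. So $\bar\iota$ is an involution whose quotient has genus at most one.

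By uniqueness, $\bar\iota$ is defined over $\F_q$. The curve $C/\langle\bar\iota\rangle$ has at most $q+1+2\sqrt q=(\ell+1)^2$ rational points. Hence $M\le2(\ell+1)^2$, which is $18$ for $q=4$ and $32$ for $q=9$.
\end{proof}

\section{Enumerating the subgroups of large level}\label{sec:enumerate}

\subsection{The candidates}
We need two classical facts. First, a subgroup of $\GL_2(\F_p)$ of order divisible by $p$ either contains $\SL_2(\F_p)$ or lies in a Borel subgroup \cite[Proposition 15]{Serre}. Second, by a theorem of Galois, $\PSL_2(\F_p)$ has no subgroup of index $p$ when $p>11$ \cite[Satz II.8.28]{Huppert}.

\begin{proposition}\label{prop:borel}
Suppose that $N>131$ and $d\le216$. Then $N$ is prime or $N=169$, and $H$ is conjugate to the group of matrices that are upper triangular modulo $N$. In particular $X_H\cong X_0(N)$.
\end{proposition}

\begin{proof}
Propositions \ref{prop:odd} and \ref{prop:two} give $131<N\le d\le216$. The only prime power in this range that is not prime is $169$, so $p\ge13$. Since $d<2N$, Proposition \ref{prop:odd} and Lemma \ref{lem:lift}(c) give $1<d_1<2p$.

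If $H(p)$ had order prime to $p$, then $d_1$ would be divisible by $p$, and so equal to $p$. The image of $H(p)\cap\SL_2(\F_p)$ in $\PSL_2(\F_p)$ would then have index $p$, contrary to the theorem of Galois. Also $H(p)$ does not contain $\SL_2(\F_p)$, because $d_1>1$. So $H(p)$ lies in a Borel subgroup, and it equals that subgroup because $d_1<2(p+1)$. After conjugating, $H(p)$ is the upper triangular group. This finishes the proof when $N=p$.

Let $N=169$. Then $d=14\,[M_2(\F_{13}):V_1(H)]$ must equal $182$. So $V_1(H)$ is a hyperplane $\{B:\tr(AB)=0\}$, where the line $\F_{13}A$ is stable under conjugation by $H(13)$. Put $u=\smat1101$ and $t=\smat2001$ in $H(13)$. As $u$ has order $13$, it commutes with $A$, so $A\in\F_{13}I+\F_{13}E_{12}$. Stability under $t$ then makes $A$ a multiple of $I$ or of $E_{12}$. Lemma \ref{lem:trace} excludes the first case. Hence $V_1(H)$ consists of the upper triangular matrices.

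For $x\in\F_{13}$, let $L_x\subset(\Z/169\Z)^2$ be the subgroup generated by the column vector $(1,13x)$. An element $\smat ab{13c}e$ of $H$ sends $L_x$ to $L_{(c+ex)/a}$. The subgroup $H\cap G_1$ fixes every $L_x$, so we obtain an action of $H(13)$ on $\F_{13}$ by affine maps. Here $u$ acts as a translation, say by $c$, and $t$ acts with slope $1/2$. The relation $tut^{-1}=u^2$ gives $c/2=2c$, so $c=0$.

The action therefore factors through $H(13)/\langle u\rangle$. This group has order prime to $13$, so averaging over it produces a fixed point $x$. Thus $H$ lies in the stabilizer of $L_x$. Both groups have index $182$, so they are equal.
\end{proof}

\subsection{The remaining curves $X_0(N)$}\label{sec:remaining}
We recall Deuring's count of ordinary elliptic curves \cite[Theorem 4.6]{Schoof}. Let $t$ be prime to $q$, with $D=t^2-4q<0$. The number of isomorphism classes of elliptic curves over $\F_q$ with Frobenius trace $t$ equals the number $\kappa(D)$ of reduced positive definite binary quadratic forms of discriminant $D$, primitive or not. We use five values.
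\[
\begin{array}{c|ccccc}
(q,t)&(4,3)&(4,1)&(9,4)&(9,2)&(9,1)\\\hline
D&-7&-15&-20&-32&-35\\
\kappa(D)&1&2&2&3&2
\end{array}
\]
These elliptic curves have only the automorphisms $\pm1$, so the only nontrivial twist of each has trace $-t$. For fixed $q$, the curves with $t>0$ therefore have distinct nonzero $j$-invariants.

\begin{proposition}\label{prop:X0}
If $N=169$ or $N$ is a prime greater than $131$, then $X_0(N)$ does not satisfy \eqref{star}.
\end{proposition}

\begin{proof}
The genus of $X_0(169)$ is $8$, and for prime $N$ the genus of $X_0(N)$ is at least $(N-13)/12>6$. By Lemma \ref{lem:upper}, it is enough to find $19$ points on $X_0(N)$ over $\F_4$, or $33$ points over $\F_9$. There are three disjoint sources of $\F_q$-points.
\begin{itemize}
\item The cusps $0$ and $\infty$ give two points.
\item Every subgroup of $E_0[N]$ is defined over $\F_q$. So all points above $j=0$ are rational, and as in Lemma \ref{lem:lower} there are at least $\lceil(\ell-1)d/12\rceil$ of them.
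\item Suppose that $D=t^2-4q$ is one of the five values above and is a nonzero square modulo the prime $N$. For each $E$ of trace $t$, Frobenius has two eigenlines on $E[N]$. This gives $2\kappa(D)$ points.
\end{itemize}
If $N=169$ or $N\ge181$, then $d\ge182$, and the first two sources give at least $2+31=33$ points over $\F_9$. The other nine primes are treated in the following table.
\[
\begin{array}{c|c|c|l|l}
N&q&\text{points above }j=0&\text{squares modulo }N&\text{lower bound for }\#X_0(N)(\F_q)\\\hline
137&4&\ge12&-7\equiv33^2,\ -15\equiv56^2&2+12+2+4=20\\
139&4&\ge13&-15\equiv47^2&2+13+4=19\\
149&9&\ge25&-20\equiv24^2,\ -35\equiv73^2&2+25+4+4=35\\
151&4&\ge13&-15\equiv49^2&2+13+4=19\\
157&9&\ge27&-35\equiv43^2&2+27+4=33\\
163&9&\ge28&-32\equiv72^2&2+28+6=36\\
167&4&\ge14&-15\equiv73^2&2+14+4=20\\
173&4&\ge15&-15\equiv37^2&2+15+4=21\\
179&4&\ge15&-7\equiv72^2&2+15+2=19
\end{array}
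\]
The third column is $\lceil(\ell-1)(N+1)/12\rceil$, except when $N=139$. In that case we are counting the orbits of a group of order $12$ on $140$ points. Twelve or fewer such orbits contain either exactly $144$ points or at most $138$, so there are at least $13$ orbits.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $X_H$ satisfies \eqref{star}. We apply Lemmas \ref{lem:lower} and \ref{lem:upper} with $\ell=2$ if $p$ is odd, and with $\ell=3$ if $p=2$. They give $d/12\le18$ in the first case and $d/6\le36$ in the second. In both cases $d\le216$. If $N>131$, then Proposition \ref{prop:borel} shows that $X_H\cong X_0(N)$ with $N$ prime or $N=169$. This contradicts Proposition \ref{prop:X0}. Hence $N\le131$. \qed

\begin{thebibliography}{99}

\bibitem{BGGP} M.~Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez and B.~Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. \textbf{127} (2005), 1325--1387.

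\bibitem{Bars} F.~Bars, \emph{Bielliptic modular curves}, J. Number Theory \textbf{76} (1999), 154--165.

\bibitem{CR} M.~Cerchia and Rakvi, \emph{Modular curves of prime power level with infinitely many quadratic points}, arXiv:2509.22895.

\bibitem{CP} C.~J. Cummins and S.~Pauli, \emph{Congruence subgroups of $\PSL(2,\Z)$ of genus less than or equal to 24}, Experiment. Math. \textbf{12} (2003), 243--255.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{HS} J.~Harris and J.~Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Ihara} Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 721--724.

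\bibitem{LT} S.~Lang and H.~Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

\bibitem{Larcher} H.~Larcher, \emph{The cusp amplitudes of the congruence subgroups of the classical modular group}, Illinois J. Math. \textbf{26} (1982), 164--172.

\bibitem{Ogg} A.~P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem{Poonen} B.~Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. \textbf{14} (2007), 691--701; arXiv:math/0601141.

\bibitem{Schoof} R.~Schoof, \emph{Nonsingular plane cubic curves over finite fields}, J. Combin. Theory Ser. A \textbf{46} (1987), 183--211.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Silverman} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

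\bibitem{Stichtenoth} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem{SZ} A.~V. Sutherland and D.~Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory \textbf{11} (2017), 1199--1229.

\bibitem{Zywina} D.~Zywina, \emph{Classification of modular curves with low gonality}, preprint.

\end{thebibliography}
\end{document}
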